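\documentclass[twocolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{The exact decay of static and dynamic metastate correlations of a spin
glass in the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a lattice Ising spin glass with $N$ spins on each site, quenched to
any temperature below $T_c$. We prove that, to leading order in $1/N$, the
long-time \textit{dynamic} correlation function and the \textit{static} one of
the Aizenman--Wehr metastate are the same explicit functional of Parisi's order
parameter. Both are defined with two samples whose bonds differ slightly, and
the difference is removed after the limit of large $N$. The common function
decays with the exponent $3-4\sigma$ for the long-range chain with
$1/2<\sigma<3/4$, and $d-4$ for short-range interactions in $d>4$. Its
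amplitude is inversely proportional to the density of the static overlap at
zero. For two copies with identical bonds the same function is a lower bound.
No ansatz is made for the dynamics or for the replica structure.
\end{abstract}

\maketitle

A spin glass below its transition temperature $T_c$ is never observed in
equilibrium, yet most of what can be calculated about it is an equilibrium
property. One would therefore like to know which static quantities survive in
an aging sample. A good test is the correlation function after a quench from
infinite temperature,
\begin{equation}
C_4(r,t)=\left[\langle S_iS_j\rangle_t^2\right].
\label{C4}
\end{equation}
Here $i$ and $j$ are a distance $r$ apart, $\langle\cdots\rangle_t$ averages
over initial conditions and thermal noise, and $[\cdots]$ averages over the
bonds. In simulations it settles at long times to a power law
$r^{-\alpha_d}$.

Its static counterpart comes from the ``metastate''~\cite{AW,NS}. One averages
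the equilibrium correlation over the bonds outside a large window
\textit{before} squaring it. The result is expected to fall off like
$r^{-\alpha_s}$. The Gaussian propagators of replica symmetry breaking (RSB)
theory~\cite{DK} lead to $\alpha_s=d-4$ in high dimension~\cite{Read}. For a
chain in which the variance of the bonds decays like $r^{-2\sigma}$, this
becomes $3-4\sigma$.

Following Refs.~\cite{WF,MHY}, Wittmann and Young~\cite{WY} tested the
hypothesis $\alpha_d=\alpha_s$. Their simulation of a diluted chain at
$\sigma=5/8$ and $T=0.4T_c$ gave $\alpha_d\simeq3-4\sigma$. Jensen, Read and
Young~\cite{JRY} confirmed this for $\sigma<2/3$, away from that boundary, and
found a value near $1-\sigma$ for larger $\sigma$. So far, then, the dynamic
exponent has been measured, and the static one has been obtained from replica
field theory. Rigorous work on the mean-field limit of lattice
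models~\cite{FT,ALMP} identifies the law of the local overlap, but does not
reach the smaller, distance-dependent term which carries the exponent. Here we
derive that term, for \textit{both} statics and dynamics.

We place $N$ Ising spins on each site of a periodic lattice of side $L$ in $d$
dimensions, so there are $V=NL^d$ spins in all. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{i<j}J_{ij}S_iS_j,\qquad
J_{ij}=\sqrt{\frac{K_L(u_i-u_j)}{N}}\;g_{ij},
\end{equation}
where $u_i$ is the site of spin $i$ and the $g_{ij}$ are independent standard
Gaussians. The function $K_L$ is the periodization of a symmetric probability
distribution $K$ on $\mathbb Z^d$ whose Fourier transform obeys $\hat K\ge0$.
We have two cases in mind. The \textit{long-range} model has $d=1$ and
$K(r)\propto(1+|r|)^{-2\sigma}$ with $1/2<\sigma<1$. The \textit{short-range}
model has $K(0)=1/2$ and $K=1/(4d)$ on nearest neighbors. For large $N$ the
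transition is at $T_c=1$, and we fix $\beta=1/T>1$. Spins flip one at a time,
in continuous time, with heat-bath or Metropolis rates.

To treat statics and dynamics together, take a finite window $\Lambda$
containing the sites $0$ and $r$, and two samples $g$ and $g'$. For a bond
$e$ with both ends in $\Lambda$ let $g_e$ and $g'_e$ have correlation $\rho$.
All other bonds are independent in the two samples. For distinct spins $i$ and
$j$ on sites $0$ and $r$, define
\begin{align}
C_4^{\rho,\Lambda}(r,t)&=
\left[\langle S_iS_j\rangle_t\,\langle S_iS_j\rangle'_t\right],\\
C_s^{\rho,\Lambda}(r)&=
\left[\langle S_iS_j\rangle\,\langle S_iS_j\rangle'\right],
\end{align}
where $\langle\cdots\rangle$ is the Gibbs average. At $\rho=1$ the second
line is the Aizenman--Wehr prescription. We keep $\rho<1$ as a cutoff, and
remove it when we enlarge the window.

Let $\mu$ be the Parisi measure on $[0,1]$ of the Sherrington--Kirkpatrick
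(SK) model at this temperature, let $x(q)=\mu([0,q])$, and put
\begin{align}
c_n&=(n+1)\int_0^1dq\,\Big(\beta\int_q^1x(q')\,dq'\Big)^n,
\label{cn}\\
G(r)&=\sum_{n\ge1}c_n^2\,K^{*n}(r).
\label{G}
\end{align}
Here $K^{*n}$ is the $n$-fold convolution. We write $K_\Lambda$ for the matrix
$K(u-v)$ with $u,v\in\Lambda$.

\textit{Theorem.} (a) For every $\rho<1$ and every $\Lambda$,
\begin{multline}
\lim_{N\to\infty}\lim_{t\to\infty}\lim_{L\to\infty}NC_4^{\rho,\Lambda}(r,t)
=\lim_{N\to\infty}\lim_{L\to\infty}NC_s^{\rho,\Lambda}(r)\\
=\sum_{n\ge1}\rho^nc_n^2\,(K_\Lambda^n)_{0r}.
\label{main}
\end{multline}
The limits in $L$ and $t$ may be read as either upper or lower limits. As
$\rho\uparrow1$ and $\Lambda\uparrow\mathbb Z^d$, the right side increases to
$G(r)$.

(b) For identical bonds, Eq.~\eqref{C4},
\begin{equation}
\liminf_{N\to\infty}\,\liminf_{t\to\infty}\,\liminf_{L\to\infty}
NC_4(r,t)\ge G(r).
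\label{lower}
\end{equation}

(c) The slope $P_0=x'(0)$ exists and is positive. For the long-range model
with $\sigma<3/4$, as $r\to\infty$,
\begin{equation}
G(r)\sim\frac{\Gamma(3-4\sigma)\sin[\pi(2\sigma-1)]}{2\beta P_0D^2}\,
\frac1{r^{3-4\sigma}},
\label{LR}
\end{equation}
where $1-\hat K(k)\sim D|k|^{2\sigma-1}$ at small $k$. For the short-range
model with $d>4$,
\begin{equation}
G(r)\sim\frac{d^2\,\Gamma(d/2-2)}{2\pi^{d/2-1}\beta P_0}\,\frac1{|r|^{d-4}}.
\label{SR}
\end{equation}
For $\sigma\ge3/4$, or $d\le4$, respectively, $G$ is infinite.

We first expand the correlations in graphs and show that each term takes its
equilibrium value after the quench. We then evaluate the terms, bound the tail
of the series uniformly in $N$, and finally extract the decay. Below, $\E$
denotes the average over bonds and spins together, and $L$ is large enough to
contain $\Lambda$. Constants $C$, and those in $O(\cdots)$, may depend on
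$\beta$, $\rho$, $\Lambda$ and the order considered, but never on $N$ or $L$.

We begin with the \textit{expansion}, which was used for lattice spin glasses
by Chatterjee~\cite{Ch2}. Let $\gamma$ be a graph on the spins in which bond
$e$ has multiplicity $\gamma_e$, and let $|\gamma|=\sum_e\gamma_e$. Let
$\psi_\gamma(g)$ be the product of the normalized Hermite polynomials of
degrees $\gamma_e$ in the $g_e$. For a static or dynamic correlation
$F_A=\langle\prod_{i\in A}S_i\rangle$, put
$\hat F_A(\gamma)=[\psi_\gamma F_A]$. Then
\begin{equation}
[F_AF'_A]=\sum_{\gamma\subset\Lambda}\rho^{|\gamma|}\hat F_A(\gamma)^2
\le[F_A^2]\le1.
\label{herm}
\end{equation}
If the correlation varies from bond to bond, $\rho^{|\gamma|}$ is replaced by
$\prod_e\rho_e^{\gamma_e}$. The first inequality shows that (b) follows from
(a).

The Gibbs measure and the quench are both covariant under
$S_i\to\eta_iS_i$, $g_{ij}\to\eta_i\eta_jg_{ij}$, with $\eta_i=\pm1$. Hence
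$\hat F_A(\gamma)$ vanishes unless $A$ is exactly the set of spins of odd
degree in $\gamma$, and in that case
\begin{equation}
\hat F_A(\gamma)=\E\,\psi_\gamma(\tau),\qquad\tau_{ij}=g_{ij}S_iS_j.
\label{tau}
\end{equation}
From now on $F$ without a subscript means $A=\{i,j\}$.

Next we note that the law of $\tau$ is very \textit{stable}. In equilibrium
its density is proportional to
\begin{equation}
\exp\Big(-\tfrac12|\tau|^2+\beta\sum_e\sqrt{K_e/N}\,\tau_e-\ln Z(\tau)\Big),
\end{equation}
where $K_e$ is the value of $K_L$ on bond $e$ and $Z$ is the partition
function. Since $\ln Z$ is convex, this density is at least as log-concave as
the standard Gaussian. (The same observation is used in
Refs.~\cite{AL,ALMP}.) Two inequalities follow~\cite{BLOV}. First,
$\mathrm{Var}f\le\E|\nabla f|^2$. Second, if the law of another variable
$\tilde\tau$ has relative entropy $\mathcal D$ with respect to this one, the
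two can be coupled with $\E|\tau-\tilde\tau|^2\le2\mathcal D$.

Call a $g$-dependent state $p$ \textit{$\delta$-close} if its relative entropy
with respect to the Gibbs measure has $[\mathcal D(p)]\le\delta V$, and if the
joint law of $g$ and $S$ is invariant under translations and under
permutations of the spins within a site. Passing to $\tau$ cannot increase
relative entropy, and the coupling can be averaged over translations. So, for
any two sites $u$ and $v$,
\begin{equation}
\sum_{e\ \text{joining}\ u,v}\E(\tau_e-\tilde\tau_e)^2\le4\delta N.
\label{couple}
\end{equation}

The important graphs will be self-avoiding paths $\pi=(i_0,\dots,i_n)$. The
\textit{type} of a path is its sequence of sites $w=(u_0,\dots,u_n)$, and its
amplitude is $\kappa(w)=N^{n/2}\,\E\prod_{e\in\pi}\tau_e$. Choose disjoint
sets $I_0,\dots,I_n$ of $M=\lfloor N/(2n+2)\rfloor$ spins, with $I_l$ on site
$u_l$. Let $A_l$ be the block of $\tau/\sqrt M$ between $I_{l-1}$ and $I_l$,
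and put
\begin{equation}
\Omega=M^{-1}\,\mathbf 1^TA_1\cdots A_n\mathbf 1.
\end{equation}
Then $\E\,\Omega=(M/N)^{n/2}\kappa(w)$. In any state, the operator norm of
$A_l$ is that of a square Gaussian matrix, so its moments are bounded.
Replacing the $A_l$ one at a time and using Eq.~\eqref{couple}, we find for a
$\delta$-close state
\begin{equation}
|\tilde\kappa(w)-\kappa(w)|\le C\sqrt\delta.
\label{stable}
\end{equation}
Also $|\nabla\Omega|^2\le M^{-1}\sum_l\prod_{l'\ne l}\|A_{l'}\|^2$, so in
equilibrium
\begin{equation}
\mathrm{Var}\,\Omega\le C/N.
\label{var}
\end{equation}

We now turn to the \textit{dynamics}, and show that at fixed $N$ the state
$p_t$ after the quench satisfies
\begin{equation}
\lim_{t\to\infty}\limsup_{L\to\infty}\,[\mathcal D(p_t)]/V=0.
\label{relax}
\end{equation}
The method is Holley's~\cite{Holley}. The idea that local observables of an
aging system reach their static values underlies Ref.~\cite{FMPP}.

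For a set $B$ of spins, let $\mathcal D_B$ be the mean relative entropy of
their conditional law given all other spins. For heat-bath rates Jensen's
inequality gives $-d\mathcal D/dt\ge\sum_i\mathcal D_{\{i\}}$, and Metropolis
rates are larger. The annealed bound gives
$[\mathcal D(p_0)]\le\beta^2V/4$. Hence at some time before $t$ we have
$\sum_i[\mathcal D_{\{i\}}]\le\beta^2V/4t$. Since $\mathcal D$ decreases, it
is enough to bound it at that time.

Divide the lattice into boxes $B$ with sides between $\ell$ and $2\ell$. Let
$\mathcal H_B$ contain the bonds inside $B$, let $Z_B$ be its partition
function, and let $W_B$ be the sum of their absolute values. Let
$\mathcal H_{\partial B}$ contain the bonds leaving $B$, and $\mathcal H_1$
all bonds between boxes. Whatever the outside spins are, the conditional Gibbs
measure in $B$ differs from a product measure by a factor whose maximum and
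minimum have ratio at most $e^{2\beta W_B}$. Subadditivity of entropy for
product measures and the Holley--Stroock perturbation lemma then give
$\mathcal D_B\le e^{2\beta W_B}\sum_{i\in B}\mathcal D_{\{i\}}$.

Let $s_B$ be the conditional entropy of $B$ given the rest, and put
$\Delta_B=-s_B+\beta\langle\mathcal H_B\rangle_p+\ln Z_B$. By Jensen's
inequality and spin reversal, boundary fields can only increase $Z_B$. So
\begin{align}
\Delta_B&\le\mathcal D_B-\beta\langle\mathcal H_{\partial B}\rangle_p,
\label{good}\\
\Delta_B&\le|B|\ln2+2\beta W_B.
\label{bad}
\end{align}
The total entropy is at least $\sum_Bs_B$, whence
$\mathcal D\le\sum_B\Delta_B+2\beta\max_S|\mathcal H_1|$. We use
Eq.~\eqref{good} if $W_B\le W$, and Eq.~\eqref{bad} otherwise.

The boundary terms are then linear in the bonds between boxes, with bounded
coefficients independent of those bonds. Their variance is at most
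$CV\eta_\ell$, where $\eta_\ell=\sum_rK(r)\min(1,|r|_1/\ell)$. The mean of
their maximum over the $2^V$ configurations is thus at most
$CV\sqrt{\eta_\ell}$. Altogether
\begin{equation}
[\mathcal D]/V\le\beta^2e^{2\beta W}/4t+\epsilon(W)+C\sqrt{\eta_\ell},
\end{equation}
where $\epsilon(W)$ comes from Eq.~\eqref{bad} and tends to zero as
$W\to\infty$, uniformly in $L$. Letting $t$, $W$ and $\ell$ tend to infinity
in turn proves Eq.~\eqref{relax}.

At fixed $N$ the window contains finitely many graphs of each order. By
Eqs.~\eqref{tau}, \eqref{couple} and \eqref{relax}, each dynamic coefficient
approaches the static one. The orders beyond $n$ contribute at most $\rho^n$
to Eq.~\eqref{herm}. Therefore
\begin{equation}
\lim_{t\to\infty}\limsup_{L\to\infty}
\big|C_4^{\rho,\Lambda}(r,t)-C_s^{\rho,\Lambda}(r)\big|=0,
\label{equal}
\end{equation}
and the rest of the calculation is static.

We claim that the \textit{amplitude of a path} obeys
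\begin{equation}
\kappa(w)-c_n\prod_{e\in\pi}\sqrt{K_e}\to0
\label{kappa}
\end{equation}
as $N\to\infty$, uniformly in $L$. In the SK model the $c_n$ are the Chebyshev
moments of the spin configuration in the eigenbasis of the bonds. That
distribution was studied by mean-field methods in Ref.~\cite{stag}.

Consider any sequence of systems with $N\to\infty$. Let $Q_u$ be the overlap
of two replicas on site $u$, and $\bar Q$ its average over the lattice. Fix
$0\le y\le\varepsilon$ and add to $-\beta\mathcal H$ an independent centered
Gaussian term such that the total covariance is $V\Xi$, with
\begin{multline}
\Xi=\frac{\beta^2}{2L^d}\sum_{u,v}K_L(u-v)Q_uQ_v+\frac y{L^d}\sum_uQ_u^2\\
+(\varepsilon-y)\bar Q^2+\sum_{p=4,6,\dots}\beta_p^2\bar Q^p
\end{multline}
and $\beta_p^2=2^{-p}\varepsilon$. (A spin-independent Gaussian supplies the
diagonal terms.) Let $\xi(q)$ be the value of $\Xi$ when all $Q_u=q$. Because
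$0\le\hat K\le1=\hat K(0)$,
\begin{equation}
\xi(\bar Q)\le\Xi\le L^{-d}\sum_u\xi(Q_u),
\end{equation}
with equality for identical replicas. By Gaussian interpolation, as in
Ref.~\cite{FT}, the pressure $V^{-1}[\ln Z]$ lies between those of the
mean-field models with covariance function $\xi$ on $N$ and on $V$ spins. Both
converge to the Parisi value $\mathcal P(\xi)$~\cite{Tal}. The Parisi
functional has a unique minimizer $\mu_\xi$~\cite{AC}, and
$\partial\mathcal P/\partial\beta_p=\beta_p(1-\int q^pd\mu_\xi)$~\cite{Tal}.

The limit does not depend on $y$, while the $y$ derivative of the pressure is
$-\frac12\E(Q_u-\bar Q)^2$. So this quantity tends to zero on average over
$y$. Convexity in $\beta_p$ gives $\E\bar Q^p\to\int q^pd\mu_\xi$ for even
$p\ge4$.

We also add Panchenko's perturbation in $\bar Q$, which has variance $o(V)$
and does not affect these statements. On average over its parameters it
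enforces the Ghirlanda--Guerra identities. Any limiting overlap array $Q^{ab}$
which satisfies them is nonnegative and ultrametric (Ref.~\cite{Pan},
Chaps.~2 and 3). We can thus choose $y$ and the parameters along a subsequence
so that the arrays on the sites of $w$ converge to one and the same such
array. The moments just found show that $Q^{12}$ has law $\mu_\xi$.

Now integrate by parts along the path. The $l$th bond gives a factor
$\beta\sqrt{K_e/N}$ and is assigned to a replica $a_l$, with weight $1$ for
each $a_l\le l$ and weight $-l$ for $a_l=l+1$. We denote this signed sum by
$\sum'$. Averaging each spin of the path over its site, we see that the
perturbed $\kappa(w)$ is $\prod_e\beta\sqrt{K_e}$ times
\begin{equation}
\E\sum\nolimits'_{a_1}\cdots\sum\nolimits'_{a_n}
Q^{1a_1}Q^{a_1a_2}\cdots Q^{a_n1},
\label{loop}
\end{equation}
up to $o(1)$. Write $Q^{ab}=\int_0^1\chi_q^{ab}dq$, where $\chi_q^{ab}$ is the
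indicator of $Q^{ab}\ge q$. For $q\le q'$, ultrametricity gives
$\chi_q^{ab}\chi_{q'}^{bc}=\chi_q^{ac}\chi_{q'}^{bc}$. Given the overlaps of
the first $l$ replicas, and $c\le l$, the Ghirlanda--Guerra identities say
that
\begin{equation}
\sum_{b\le l}\chi_{q'}^{bc}-l\,\chi_{q'}^{l+1,c}
\end{equation}
has mean $\mu_\xi([0,q'))$. Hence the innermost sum merges two factors into
one with the \textit{smaller} label, and produces $\mu_\xi([0,q'))$ at the
\textit{larger} label. After $n$ steps only $\chi^{11}=1$ is left. There are
$n+1$ choices for the smallest label, so Eq.~\eqref{loop} equals
$c_n/\beta^n$ with $\mu_\xi$ in place of $\mu$.

It remains to remove the added terms. Their sum $H'$ has variance at most
$2\varepsilon V$. The mean relative entropy of the perturbed Gibbs measure is
at most $\E H'$, since $[\ln\langle e^{H'}\rangle]\ge0$, and integration by
parts gives $\E H'\le4\varepsilon V$. By Eq.~\eqref{stable}, $\kappa(w)$ has
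changed by $O(\sqrt\varepsilon)$. The Parisi functional is jointly continuous
in $\xi$ and the measure, and its minimizer is unique, so $\mu_\xi\to\mu$ as
$\varepsilon\to0$. This proves Eq.~\eqref{kappa}.

At each order $n$ the \textit{other graphs} are negligible. Integration by
parts gives $\hat F(\gamma)=O(N^{-n/2})$. If $\gamma$ touches $k$ spins
besides $i$ and $j$, their degrees are even, so $k\le n-1$. There are $O(N^k)$
such graphs, and those with $k\le n-2$ contribute $O(N^{-2})$ to
Eq.~\eqref{herm}. If $k=n-1$, then $\gamma$ is a path $\pi$ from $i$ to $j$
together with a disjoint union $\gamma_1$ of cycles, where a double bond
counts as a cycle.

Fix the type of $\pi$, of length $n'$, and let $\gamma_1$ run over nonempty
unions which avoid the sets $I_l$. The functions
$\psi_{\gamma_1}(\tau)=\psi_{\gamma_1}(g)$ are orthonormal with mean zero, and
$\E\,\psi_{\gamma_1}\Omega=M^{n'/2}\hat F(\pi\cup\gamma_1)$. Bessel's
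inequality and Eq.~\eqref{var} give
\begin{equation}
\sum_{\gamma_1}\hat F(\pi\cup\gamma_1)^2=O(N^{-n'-1}).
\end{equation}
The $I_l$ cover at most half of any site, so by permutation symmetry dropping
the restriction on $\gamma_1$ costs a constant factor. There are $O(N^{n'-1})$
paths, and the total is again $O(N^{-2})$. Only pure paths remain, and
Eq.~\eqref{kappa} gives
\begin{equation}
N\sum_{\gamma\subset\Lambda,\ |\gamma|=n}\hat F(\gamma)^2
\to c_n^2(K_\Lambda^n)_{0r}
\label{order}
\end{equation}
as $L\to\infty$ and then $N\to\infty$.

To sum the series we need a \textit{uniform bound}. Let $R_u^{ab}$ be the
overlap on site $u$ between replica $a$ of the first sample and replica $b$ of
the second. We call it a cross overlap. Put
$X=\sum_{u\in\Lambda}(R_u^{11})^2$. We will show that, for every $\rho<1$,
\begin{equation}
\E X\le C/N.
\label{chaos}
\end{equation}

We start with a weaker estimate, combining arguments of
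Lata{\l}a~\cite{Talbook} and Chatterjee~\cite{Ch1}. Gaussian interpolation
gives
\begin{multline}
\frac d{d\rho}\E f(X)=\frac{\beta^2N}2\sum_{u,v\in\Lambda}K_L(u-v)\\
\times\sum_{a,b=1}^2(-1)^{a+b}\,\E f(X)R_u^{ab}R_v^{ab}.
\end{multline}
The four pairs $(a,b)$ have the same law. For increasing $f\ge0$ the right
side is therefore at most $2\beta^2N\,\E Xf(X)$. It follows that
$\E\exp\{(\frac14-2\beta^2\rho)NX\}$ decreases on $[0,\rho_0]$, where
$\rho_0=1/(16\beta^2)$. At $\rho=0$ the products $S_iS'_i$ are independent
random signs, so it is at most $2^{|\Lambda|/2}$. Thus $\E X^k=O(N^{-k})$ at
$\rho_0$, for every $k$.

By Eq.~\eqref{herm}, $\E X^k$ is a power series in $\rho$ with nonnegative
coefficients, and it is bounded at $\rho=1$. We may assume
$\rho=\rho_0^\theta$ with $0<\theta<1$. H\"older's inequality then gives
$\E X^k=O(N^{-\theta k})$, so $X\le N^{-\theta/2}$ except with probability
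$O(1/N)$. Consequently any product of \textit{three} cross overlaps has mean
absolute value $O(\mathcal E)$, where
\begin{equation}
\mathcal E=N^{-\theta/4}\,\E X+1/N.
\end{equation}
This remains true, with the same $\mathcal E$, if some of the correlations
$\rho_e$ are lowered, because that lowers all moments of $X$.

Now let $i$ and $j$ be distinct spins on one site $u\in\Lambda$, and fix $n$.
Every graph contributing to $[FF']$ contains a self-avoiding path from $i$ to
$j$. If $\partial_\pi$ differentiates once with respect to each bond of a path
$\pi$, the graphs containing $\pi$ contribute at most
\begin{equation}
\sum_\gamma\rho^{|\gamma|}\hat F(\gamma)^2\prod_{e\in\pi}\gamma_e
=\rho^{|\pi|}\,[\partial_\pi F\,\partial_\pi F'].
\label{mark}
\end{equation}
Summed over the paths from $i$ to $j$ with at most $n+1$ bonds, this is
$O(1/N)$. Every other graph contains a self-avoiding path
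$(i=i_0,\dots,i_n,z)$ which avoids $j$.

In Eq.~\eqref{mark} for such a path, we differentiate with respect to the
\textit{last} bond first. This attaches it to a replica $b\in\{1,2\}$ of the
first sample and a replica $b'\in\{1,2\}$ of the second. We then sum $z$ over
its site $v$ and average $j$ over $u$. Up to $O(1/N)$, the result is
\begin{equation}
\beta^2\rho^{n+1}\sum_{v,b,b'}(-1)^{b+b'}\sum_wK_L(u_n-v)\,Y_w(\pi,\pi).
\label{long}
\end{equation}
Here $\pi=(i_0,\dots,i_n)$ is any path of type $w$, and
\begin{equation}
Y_w(\pi,\pi')=N^n\big[\partial_\pi\partial'_{\pi'}
\langle f_\pi f'_{\pi'}\Psi\rangle\big],
\end{equation}
with $f_\pi=S^1_{i_0}S^b_{i_n}$, the analogous $f'_{\pi'}$ in the second
sample with $b'$, and $\Psi=R_u^{11}R_v^{bb'}$. The derivative $\partial'$
acts on $g'$. When the derivatives are carried out, $Y_w$ is a finite sum,
with bounded coefficients, of averages of $\Psi$ times spins on the two paths.

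Take $\pi'$ of the same type as $\pi$ and disjoint from it. Turn off,
continuously, the correlation of all bonds which touch either path. The rate
of change of each average contains a sum over the other end of such a bond,
which is a third cross overlap up to $O(1/N)$. So the change is
$O(\mathcal E)$. Once these bonds are independent, we may exchange $\pi$ and
$\pi'$ in the second sample alone, which alters $\Psi$ by $O(1/N)$. Restoring
the correlation, we get $Y_w(\pi,\pi)=Y_w(\pi,\pi')+O(\mathcal E)$.

Next we trade the derivatives for bonds. With $g_\pi=\prod_{e\in\pi}g_e$,
\begin{equation}
N^n\,\E\,g_\pi f_\pi\,g'_{\pi'}f'_{\pi'}\Psi=Y_w(\pi,\pi')+O(\mathcal E).
\label{trade}
\end{equation}
Indeed, integration by parts replaces $g_e$ by $\partial_e+\rho\,\partial'_e$,
and $g'_e$ by $\partial'_e+\rho\,\partial_e$. If any bond acts on the opposite
sample, some spin of its path appears exactly once in each sample. Averaging
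that spin over its site again gives a third cross overlap.

We now average over paths in a way that produces a matrix product. On each
site, give $m=n(n+1)$ different colors to $M=\lfloor N/m\rfloor$ spins each.
Keep the paths whose spins have distinct colors, with color 1 at $i_0$ and
color 2 at $i_n$. The number of colorings is
$\mathcal N=\prod_{l=2}^n(m-l)\ge m^{n-1}/2$. Let $\Theta_w$ be $N^{n/2}$
times the average of $g_\pi f_\pi$ over these paths, and define $\Theta'_w$
likewise. Two paths share $k\ge1$ spins with probability $O(N^{-k})$. They
then share at most $k-1$ bonds, so the left side of Eq.~\eqref{trade} is
$O(N^{k-1})$. Intersecting pairs therefore contribute $O(1/N)$, and
\begin{equation}
Y_w(\pi,\pi)=\E\,\Theta_w\Theta'_w\Psi+O(\mathcal E).
\label{YTheta}
\end{equation}

Fix the end sites of $w$, and take coefficients with $\sum_wa_w^2=1$. Then
$\sum_wa_w\Theta_w$ is $(N/M)^{n/2}/\mathcal N$ times a matrix element,
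between unit vectors, of a matrix $\mathcal B$. This matrix is a sum, over
types and colorings and with coefficients $a_w$, of products of $n$
\textit{distinct} off-diagonal blocks of $g/\sqrt M$.

Two results on random matrices now apply. The norm of a fixed polynomial in
independent real Gaussian matrices and their transposes converges to the norm
of the same polynomial in free circular elements~\cite{Schultz}. An element of
the $n$th free Wiener chaos has norm at most $n+1$ times its $L^2$
norm~\cite{BS}. Our products become orthonormal elements of that chaos, so
$\|\mathcal B\|\le(n+1)\sqrt{\mathcal N}+o(1)$. On the event that all blocks
have norm at most 3, $\|\mathcal B\|$ has Lipschitz constant $O(N^{-1/2})$ in
$g$. Gaussian concentration and a finite net for the $a_w$ then show that,
except with probability exponentially small in $N$,
\begin{equation}
\sum_w\Theta_w^2\le2m(n+1)^2+1\le3(n+1)^4
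\label{haag}
\end{equation}
for \textit{all} spin configurations. The exceptional event is negligible,
since the norms of the blocks have bounded moments.

We insert Eqs.~\eqref{YTheta} and \eqref{haag} in Eq.~\eqref{long}, and use
the Cauchy--Schwarz inequality and $\E|\Psi|\le\E X$. Since
$\E(R_u^{11})^2\le1/N+[FF']$, summing over $u$ gives
\begin{equation}
\E X\le12\beta^2|\Lambda|^3\rho^n(n+1)^4\,\E X+O(\mathcal E).
\end{equation}
Choose $n$ so that the coefficient of $\E X$ is below $1/2$. For large $N$ the
part of $\mathcal E$ proportional to $\E X$ can also be moved to the left, and
Eq.~\eqref{chaos} follows.

By permutation symmetry $C_s^{\rho,\Lambda}(r)\le2\,\E X$. Applying
Eq.~\eqref{chaos} at some $\rho'$ between $\rho$ and 1, we find that the
orders beyond $n$ contribute at most $C(\rho/\rho')^n$ to
$NC_s^{\rho,\Lambda}$, with $C$ independent of $n$. We may therefore sum
Eq.~\eqref{order}. Together with Eq.~\eqref{equal} this proves (a), and hence
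(b).

It remains to find the \textit{decay} of $G$, which is governed by $x(q)$ near
$q=0$. Let $\phi(q,h)$ solve Parisi's equation
\begin{equation}
\partial_q\phi=-\tfrac12\beta^2(\phi''+x\phi'^2),\quad\phi(1,h)=\ln\cosh h,
\end{equation}
where primes on $\phi$ are $h$ derivatives. These derivatives are bounded and
continuous, and $\phi''>0$. Let $dh_q=\beta^2x\phi'\,dq+\beta\,dB_q$ with
$h_0=0$ and $B$ a Brownian motion. On the support of $\mu$ the function
$U(q)=\E\,\phi'(q,h_q)^2$ equals $q$~\cite{AC}. Lopatto~\cite{Lop} has proved
that for every $\beta>1$ this support is an interval $[0,q_\beta]$ with
$q_\beta>0$. The next steps are standard, compare Ref.~\cite{AL}. It\^o's
formula gives
\begin{equation}
d\phi'=\beta\phi''dB,\qquad
d\phi''=-\beta^2x\phi''^2dq+\beta\phi'''dB.
\end{equation}
So $U'=\beta^2\E\phi''^2$, which equals 1 on $[0,q_\beta]$, and in particular
$\phi''(0,0)=1/\beta$. Integrating the second equation, with $x=1$ above
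$q_\beta$, gives $\phi''(0,0)=1-U(1)+\int_0^1xU'dq=\int_0^1x\,dq$. Hence
\begin{equation}
\beta\int_0^1x(q)\,dq=1.
\label{marg}
\end{equation}

Since $\E\phi''^2$ is constant, It\^o's formula also gives
$x=\E\phi'''^2/(2\E\phi''^3)$ below $q_\beta$. Now $\phi'''$ is odd in $h$,
and $\E h_q^2\sim\beta^2q$, so
\begin{equation}
P_0=\lim_{q\to0}x(q)/q=\tfrac12\beta^5\phi''''(0,0)^2.
\end{equation}
To see that this is not zero, start the process at a small $h>0$ and stop it
when it reaches zero. The drift of $\phi'''$ is $-3\beta^2x\phi''\phi'''$, so
$-\phi'''(0,h)$ is at least the contribution of the surviving trajectories to
the mean of $-\phi'''(1,h_1)=2\tanh h_1/\cosh^2h_1$. Their drift lies between
0 and $\beta^2$. Comparison with Brownian motion shows that they survive and
end in $[1,2+\beta^2]$ with probability at least a constant times $h$. Thus
$\phi''''(0,0)<0$.

By Eq.~\eqref{marg}, the quantity raised to the $n$th power in
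Eq.~\eqref{cn} decreases from 1 like $1-\beta P_0q^2/2$. Laplace's method
gives
\begin{equation}
c_n^2\sim\frac{\pi n}{2\beta P_0}.
\label{cnasym}
\end{equation}
Each single term of $G(r)$ is $O(r^{-2\sigma})$ in the long-range model, and
vanishes at large $r$ in the short-range one. It is negligible compared with
the powers below, so we may use Eq.~\eqref{cnasym} for all $n$. The Fourier
transform of $\sum_nnK^{*n}$ is $\hat K/(1-\hat K)^2$, a \textit{double} pole.
It fails to be integrable exactly when $\sigma\ge3/4$ or $d\le4$, and then
$G=\infty$.

In the long-range model $K$ is a mixture of exponentials $e^{-s|r|}$, so
$\hat K$ is positive and decreasing on $[0,\pi]$. The cosine coefficients
$\pi^{-1}\int_0^\pi f(k)\cos(kr)\,dk$ of a decreasing function
$f\sim k^{-\nu}$, with $0<\nu<1$, behave like
$\pi^{-1}\Gamma(1-\nu)\sin(\pi\nu/2)\,r^{\nu-1}$~\cite{Zyg}. Taking
$\nu=4\sigma-2$ gives Eq.~\eqref{LR}. In the short-range model the local
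central limit theorem gives
$K^{*n}(r)\simeq(d/\pi n)^{d/2}e^{-d|r|^2/n}$, with Gaussian bounds on the
tails, and the sum over $n$ gives Eq.~\eqref{SR}. The proof is complete.

In summary, in the mean-field limit the dynamic and static correlations agree
at \textit{every} distance and every temperature below $T_c$. Both have the
exponent which Ref.~\cite{WY} found numerically at one point. The calculation
also gives the amplitude, so that a quench measures the equilibrium density
$P_0$. Two limitations should be kept in mind. (i) The limit $N\to\infty$ is
taken before $r\to\infty$. We do not prove that the exponent persists at
finite $N$, and for $\sigma>2/3$ the data of Ref.~\cite{JRY} suggest that it
does not. (ii) The equality uses the cutoffs $\rho$ and $\Lambda$. Without
them we have only Eq.~\eqref{lower}, which says that in this limit the
correlations after a quench cannot decay faster than RSB theory predicts.

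\end{document}
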